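\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\rmk}{\smallskip\noindent{\sc Remark: }}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\PP}{\mathsf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hn}{\mathsf H(n,S)}
\newcommand{\sln}{\mathsf{PSL}_n(\mathbb R)}
\newcommand{\lie}{\mathfrak{sl}_n(\mathbb R)}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

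\title{The Goldman bracket as a sum of swapping brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labourie proved that the Goldman bracket of two multifractions on the Hitchin
component tends to their swapping bracket along a vanishing sequence of finite
covers. We give a short proof, based on Poincar\'e duality and a geometric
series. It applies to every tower of finite covers whose groups have trivial
intersection, and it gives an exponential bound on the error. The same method
recovers the relation between the swapping bracket and the Drinfel'd--Sokolov
bracket on opers.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the main theorem of Labourie's paper
\cite{Lab18}. That theorem compares two brackets:
\begin{itemize}
\item the {\em swapping bracket}, defined from linking numbers of pairs of
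points on a circle;
\item the {\em Goldman bracket} \cite{AB,Gol84,Gol86} of functions on the
Hitchin component of a closed surface.
\end{itemize}
We begin with the statements, and describe along the way the proof and its
sources.

\subsection{Multifractions and finite covers}
Let $S$ be a closed connected oriented surface of genus at least two,
$\Gamma$ its fundamental group, and $\Hn$ its Hitchin component for $\sln$.
Let $\PP\subset\partial_\infty\Gamma$ be the set of fixed points of
non-trivial elements. The algebra $\cB(\PP)$ of {\em multifractions} is
generated by formal cross ratios of points of $\PP$, and carries the swapping
bracket $\{\cdot,\cdot\}_W$. A multifraction defines a function on the
Hitchin component of every finite cover $S'$ of $S$. We write
$\{b,b'\}_{S'}$ for the Goldman bracket of two such functions.

\begin{maintheorem}{\sc[Limit along covers]}\label{theo:limit}
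Let $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ be finite index subgroups
with trivial intersection, and let $S_m$ be the corresponding covers of $S$.
Let $b$ and $b'$ belong to $\cB(\PP)$. Then for every $p$,
$$
\lim_{m\to\infty}\{b,b'\}_{S_m}\big(\rho|_{\Gamma_m}\big)=\{b,b'\}_W(\rho),
$$
uniformly for $\rho$ in any compact subset of $\mathsf H(n,S_p)$.
\end{maintheorem}

Labourie's theorem \cite[Theorem 6.2.4]{Lab18} is this statement for
{\em vanishing sequences}. These are nested sequences of finite index normal
subgroups such that, whenever $H$ is a finite union of double cosets of two
cyclic subgroups $\langle\gamma\rangle$ and $\langle\eta\rangle$, the set
$H\cap\Gamma_m$ eventually lies in the double coset of the identity. The case
$\gamma=\eta=1$ shows that such a sequence has trivial intersection. Hence
Theorem \ref{theo:limit} contains Labourie's theorem.

\subsection{A series for the Goldman bracket}
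Theorem \ref{theo:limit} follows from an identity on a fixed surface. The
group $\Gamma$ acts on $\PP$, hence on $\cB(\PP)$. Let $|g|$ be the word
length of $g\in\Gamma$ for some finite generating set.

\begin{maintheorem}{\sc[Series formula]}\label{theo:series}
For all $b$ and $b'$ in $\cB(\PP)$, we have the equality of functions on $\Hn$
\begin{equation}\label{eq:series}
\{b,b'\}_S=\sum_{g\in\Gamma}\{b,gb'\}_W .
\end{equation}
For every compact set $K\subset\Hn$ there are positive constants $C$ and
$\kappa$ such that, for all $L\geq0$,
\begin{equation}\label{eq:tail}
\sum_{|g|\geq L}\ \sup_K\big|\{b,gb'\}_W\big|\leq Ce^{-\kappa L}.
\end{equation}
\end{maintheorem}

Passing to $S_m$ keeps only the terms indexed by $\Gamma_m$, and in the limit
only the term $g=1$ remains.

To prove \eqref{eq:series}, we attach to a multifraction one nilpotent matrix,
its {\em moment}, at each point $z$ that it involves. The swapping bracket is
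a bilinear expression in the moments. If $z$ is the attracting point of
$\gamma$, then $\gamma^{-1}$ contracts the moment at $z$, and the resulting
geometric series give the differential of the multifraction. Poincar\'e
duality writes the Goldman bracket as a finite sum of products of two such
series. Multiplying them out gives \eqref{eq:series}, and convergence is
automatic.

The proof in \cite[Sections 7--9]{Lab18} approximates multifractions by
quotients of traces of long words, and expands their brackets by means of
bouquets of curves in good position. We need neither this approximation nor
the bouquets, and we use no uniform spectral gap and no double coset
separability. No result of \cite{Lab18} is assumed. Beyond the definition of
the symplectic manifold $\Hn$, the only input on Hitchin representations is
Theorem \ref{theo:lox}, which is already needed to view multifractions as
functions.

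We do not claim Formula \eqref{eq:series} itself as new. Bridgeman and
Labourie \cite{BL} compute the bracket of correlation functions averaged
against currents, for general Anosov representations, and \eqref{eq:series}
corresponds to currents carried by a single orbit. Their proof develops
uniformly hyperbolic bundles and integration along ghost polygons, and
requires a theorem on exchanging integrals. Our contribution is the short
direct argument.

Several of its ingredients also come from earlier work. Computing brackets by
intersecting cycles with twisted coefficients is Goldman's method
\cite{Gol86}. Camacho-Cadena, Farre and Wienhard \cite{CFW} applied it to
functions of several holonomies, cross ratios among them; see also Nie
\cite{Nie} for surfaces with boundary. Bridgeman \cite{Bri} differentiated
eigenvalues, instead of taking limits of traces, to give a short proof of the
generalised Wolpert formula of \cite{Lab18}. We do the same with eigenvectors,
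and do not return to length functions. The model of the swapping algebra by
vectors and covectors was studied by Sun, see \cite{Sun}. Our expression
\eqref{eq:swapmom} for the swapping bracket has the shape of the vertex terms
of Fock and Rosly \cite{FR}.

\subsection{Multifractions and opers}
Moments also give a quick proof of the other comparison theorem of
\cite{Lab18}. The next statement contains \cite[Theorem 10.7.2]{Lab18}, which
is the case of two cross fractions on eight distinct points.

\begin{maintheorem}{\sc[Opers]}\label{theo:oper}
Let $b$ and $b'$ be multifractions involving disjoint sets of points of the
circle, seen as functions of $\sln$-opers with trivial holonomy. Wherever they
are defined, they form an acceptable pair of observables, and their
Drinfel'd--Sokolov bracket is $\{b,b'\}_W$.
\end{maintheorem}

\tableofcontents

\section{The swapping bracket and moments}

This section involves no surface group. We express both intersections of rays
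and swapping brackets through one antisymmetric function $\epsilon$ of two
points of the circle.

\subsection{Linking numbers and rays}
Let $\DD$ be the oriented open disc. For three points of $\partial\DD$, let
$\ori(x,y,z)$ be $1$ or $-1$ according to their cyclic order, and $0$ if two
of them coincide. The {\em linking number} of \cite{Lab18} is
$$
[Xx,Yy]\defeq\tfrac12\big(\ori(X,x,y)-\ori(X,x,Y)\big).
$$
If $\{X,x\}$ and $\{Y,y\}$ are disjoint, it is the algebraic intersection
number in $\DD$ of a path from $X$ to $x$ with a path from $Y$ to $y$.

Cut the circle at a point different from all those under consideration, and
identify the rest with $\RR$, respecting orientations. Set
$$
\epsilon(z,w)\defeq\tfrac12\operatorname{sign}(w-z),\qquad \epsilon(z,z)=0.
$$
Since $\frac12\ori(x,y,z)=\epsilon(x,y)+\epsilon(y,z)+\epsilon(z,x)$, we have
for any four points, distinct or not,
\begin{equation}\label{eq:link}
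[Xx,Yy]=\epsilon(X,Y)-\epsilon(X,y)-\epsilon(x,Y)+\epsilon(x,y).
\end{equation}

Our paths in $\DD$ are piecewise geodesic and may cross themselves. Two paths
are {\em in general position} if they meet only transversely, away from their
corners and end points. We write $\iota$ for the algebraic intersection
number. A {\em ray} is a path $[0,\infty[\,\to\DD$ converging to a point of
the circle. Two rays in general position with different limits cross finitely
many times.

\begin{lemma}{\sc[Two families of rays]}\label{lem:rays}
Let $I$ and $J$ be finite subsets of the circle, and $o,o'$ points of $\DD$.
For $z\in I$ and $w\in J$, let $r_z$ be a ray from $o$ to $z$ and $r'_w$ a ray
from $o'$ to $w$, each $r_z$ being in general position with each $r'_w$. Let
$(t_{z,w})$ be a real $I\times J$ matrix whose rows and columns all have sum
zero, and such that $t_{w,w}=0$ for $w\in I\cap J$. Then
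$$
\sum_{z\neq w}\iota(r_z,r'_w)\,t_{z,w}=\sum_{z,w}\epsilon(z,w)\,t_{z,w}.
$$
\end{lemma}

\begin{proof}
We may assume that $I$ and $J$ are disjoint. Indeed, for $w\in I\cap J$, take
a small half disc around $w$ that misses the rays $r_z$ with $z\neq w$. Inside
it, redirect the tail of $r'_w$ to a nearby point of the circle, which
replaces $w$ in $J$. For $z\neq w$, this changes neither $\iota(r_z,r'_w)$ nor
$\epsilon(z,w)$. For $z=w$, the coefficient $t_{z,w}$ is zero.

Now let $X,x\in I$ and $Y,y\in J$. The paths $r_x-r_X$ and $r'_y-r'_Y$ have
intersection number $[Xx,Yy]$. By \eqref{eq:link}, the difference
$d(z,w)\defeq\iota(r_z,r'_w)-\epsilon(z,w)$ satisfies
$$
d(X,Y)-d(X,y)-d(x,Y)+d(x,y)=0.
$$
Thus $d(z,w)$ is a function of $z$ plus a function of $w$, and
$\sum d(z,w)\,t_{z,w}=0$.
\end{proof}

\subsection{Multifractions}
Given a subset $\PP$ of the circle, consider real rational functions in
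variables $Xx$, one for each ordered pair of distinct points of $\PP$, and put
$XX=0$. The algebra $\cB(\PP)$ of {\em multifractions} is the linear span of
the quotients
$$
\frac{\prod_i X_ix_{\sigma(i)}}{\prod_i X_ix_i},
$$
where $X_i\neq x_i$ and $\sigma$ is a permutation. Write
$b_{Xx}\defeq\partial b/\partial(Xx)$, with $b_{XX}=0$. For each $z$, a
multifraction $b$ is homogeneous of degree zero in the variables with first
letter $z$, and also in those with second letter $z$. Euler's relation gives
\begin{equation}\label{eq:euler}
\sum_x zx\cdot b_{zx}=0=\sum_X Xz\cdot b_{Xz}.
\end{equation}
The {\em swapping bracket} is the biderivation
\begin{equation}\label{eq:swap}
\{b,b'\}_W\defeq\sum_{X,x,Y,y}[Xx,Yy]\;b_{Xx}\,b'_{Yy}\cdot Xy\cdot Yx .
\end{equation}
It is again a multifraction, because $Xx\cdot b_{Xx}$, $Yy\cdot b'_{Yy}$ and
$(Xy\cdot Yx)/(Xx\cdot Yy)$ are.

\rmk In \cite{Lab18} one may add $\alpha\,Xx\cdot Yy$ to $Xy\cdot Yx$ in
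\eqref{eq:swap}, for a constant $\alpha$. By \eqref{eq:link} and
\eqref{eq:euler}, this does not change the bracket of multifractions. The
Jacobi identity, proved in \cite{Lab18}, will not be needed.

\subsection{Moments}
A {\em configuration} assigns to each $z\in\PP$ a vector $v_z\in\RR^n$ and a
linear form $\phi_z$ on $\RR^n$ with $\phi_z(v_z)=0$. We evaluate
multifractions and their partial derivatives on a configuration by the rule
$$
Xx\mapsto\phi_x(v_X),
$$
assuming that their denominators do not vanish. We denote by $v\otimes\phi$
the endomorphism $u\mapsto\phi(u)v$.

\begin{definition}{\sc[Moments]}
The {\em moment} at $z$ of a multifraction $b$, for a given configuration, is
the endomorphism
$$
M_z(b)\defeq\sum_{X,x}(\delta_{z,X}-\delta_{z,x})\;b_{Xx}\;v_X\otimes\phi_x ,
$$
where $\delta$ is the Kronecker symbol.
\end{definition}

The moment is zero unless $z$ is one of the finitely many points involved in
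$b$. By homogeneity, rescaling the vectors and forms changes neither $b$ nor
$b_{Xx}\,v_X\otimes\phi_x$, hence does not change the moments. Moving the
whole configuration by an element of $\mathsf{GL}_n(\RR)$ preserves $b$ and
conjugates the moments.

\begin{proposition}\label{pro:mom}
The moments have the following properties.
\begin{enumerate}
\item[(i)] $\sum_zM_z(b)=0$.
\item[(ii)] $M_z(b)=v_z\otimes\psi-u\otimes\phi_z$ for a form $\psi$ and a
vector $u$ with $\psi(v_z)=0=\phi_z(u)$.
\item[(iii)] If the configuration varies with $\dot v_z=U_zv_z$ and
$\dot\phi_z=-\phi_zU_z$ for some endomorphisms $U_z$, then
$\dot b=\sum_z\tr\big(M_z(b)U_z\big)$.
\item[(iv)] The value of the swapping bracket on the configuration is
\begin{equation}\label{eq:swapmom}
\{b,b'\}_W=\sum_{z,w}\epsilon(z,w)\tr\big(M_z(b)M_w(b')\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) is clear. For (ii), take $\psi=\sum_xb_{zx}\phi_x$ and
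$u=\sum_Xb_{Xz}v_X$, and use \eqref{eq:euler}. Assertion (iii) is the chain
rule, since the derivative of $\phi_x(v_X)$ is
$\tr\big((v_X\otimes\phi_x)(U_X-U_x)\big)$. For (iv), note that
$$
\tr\big((v_X\otimes\phi_x)(v_Y\otimes\phi_y)\big)=\phi_y(v_X)\,\phi_x(v_Y)
$$
is the value of $Xy\cdot Yx$, and that by \eqref{eq:link}
$$
\sum_{z,w}\epsilon(z,w)(\delta_{z,X}-\delta_{z,x})(\delta_{w,Y}-\delta_{w,y})
=[Xx,Yy].
$$
Hence the right hand side of \eqref{eq:swapmom} expands to \eqref{eq:swap}.
\end{proof}

\section{Multifractions on the Hitchin component}

We now compute the differential of a multifraction from its moments. Fix a
hyperbolic metric on $S$, so that $S=\Gamma\backslash\DD$ and
$\partial_\infty\Gamma=\partial\DD$. Until Section \ref{sec:oper}, $\PP$ is
the countable set of fixed points of non-trivial elements of $\Gamma$, and the
circle is cut outside $\PP$.

\subsection{The configuration of a Hitchin representation}
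A homomorphism $\rho:\Gamma\to\sln$ is {\em Hitchin} if it can be deformed to
the composition of a Fuchsian representation with the irreducible
representation of $\mathsf{PSL}_2(\RR)$. The conjugacy classes of such
homomorphisms form a smooth manifold $\Hn$ \cite{Hit}. The restriction of a
Hitchin homomorphism to a finite index subgroup is Hitchin, as one sees by
restricting the deformation.

\begin{theorem}{\sc[Labourie \cite{Lab06}]}\label{theo:lox}
Let $\rho$ be Hitchin. For $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$
are real with distinct moduli. If $\gamma$ and $\eta$ have different
attracting fixed points on the circle, then the attracting flags of
$\rho(\gamma)$ and $\rho(\eta)$ are transverse.
\end{theorem}

For each $z\in\PP$, choose $\gamma_z\in\Gamma$ with attracting fixed point
$z$. The {\em basis at $z$} is an eigenbasis $(e_1,\ldots,e_n)$ of
$\rho(\gamma_z)$, ordered so that the eigenvalues satisfy
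$|\lambda_1|>\cdots>|\lambda_n|$. Two choices of $\gamma_z$ have a common
positive power, so this basis is well defined up to rescaling its vectors. The
{\em configuration of $\rho$} is
$$
v_z\defeq e_1,\qquad\phi_z\defeq e_n^*.
$$
By transversality, $\phi_x(v_X)\neq0$ for $X\neq x$. Simple eigenlines vary
smoothly, so every multifraction defines a smooth function on $\Hn$. This is
the function considered in \cite{Lab18}. Restricting $\rho$ to a finite index
subgroup changes neither $\PP$ nor the configuration.

Write $\Ad_gM\defeq\rho(g)M\rho(g)^{-1}$. The basis at $gz$ is the image under
$\rho(g)$ of the basis at $z$. Therefore
\begin{equation}\label{eq:equiv}
M_{gz}(gb)=\Ad_gM_z(b).
\end{equation}
Let $\nn_z$ be the space of endomorphisms that are strictly upper triangular
in the basis at $z$. Proposition \ref{pro:mom}(ii) shows that
$M_z(b)\in\nn_z$. In particular, for any two multifractions,
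\begin{equation}\label{eq:isotropic}
\tr\big(M_z(b)M_z(b')\big)=0.
\end{equation}

\subsection{The differential of a multifraction}
In the basis at $z$, the operator $\Ad_{\gamma_z}^{-1}$ multiplies the $(i,j)$
entry of a matrix by $\lambda_j/\lambda_i$. This number has modulus less than
$1$ when $i<j$, and eigenvalues, eigenlines and moments are continuous in
$\rho$. Hence, given $b$ and a compact set of Hitchin homomorphisms, there are
constants $C_0$ and $\theta<1$ such that on this set
\begin{equation}\label{eq:contract}
\big\|\Ad_{\gamma_z}^{-k}M_z(b)\big\|\leq C_0\,\theta^k
\end{equation}
for all $k\geq0$ and each of the finitely many points $z$ involved in $b$. We
can thus define
\begin{equation}\label{eq:A}
A_z(b)\defeq\sum_{k\geq0}\Ad_{\gamma_z}^{-k}M_z(b)\ \in\nn_z .
\end{equation}

A smooth path $\rho_t$ through $\rho$ has a tangent {\em cocycle}
$c(\gamma)\defeq\dot\rho(\gamma)\rho(\gamma)^{-1}$. This identifies the
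tangent space of $\Hn$ at $\rho$ with $H^1(\Gamma,\lie)$, where $\Gamma$ acts
by $\Ad$ \cite{Gol84}.

\begin{proposition}\label{pro:diff}
For every multifraction $b$ and every cocycle $c$,
$$
\dd b(c)=\sum_z\tr\big(A_z(b)\,c(\gamma_z)\big).
$$
\end{proposition}

\begin{proof}
Let $\rho_t$ be a path tangent to $c$ at $t=0$, and fix $z$. Write
$\rho_t(\gamma_z)=G_t\Lambda_tG_t^{-1}$, where $G_t$ is smooth in $t$, $G_0$
is the identity, and $\Lambda_t$ is diagonal in the basis at $z$ of $\rho$.
Put $U_z\defeq\dot G_0$. Then $\dot v_z=U_zv_z$, $\dot\phi_z=-\phi_zU_z$, and
$$
c(\gamma_z)=U_z-\Ad_{\gamma_z}U_z+\Delta,
$$
with $\Delta$ diagonal. Since $A_z\defeq A_z(b)$ is strictly upper triangular,
$\tr(A_z\Delta)=0$. Therefore
$$
\tr\big(A_z\,c(\gamma_z)\big)
=\tr\big((A_z-\Ad_{\gamma_z}^{-1}A_z)\,U_z\big)=\tr\big(M_z(b)\,U_z\big).
$$
Sum over $z$ and apply Proposition \ref{pro:mom}(iii).
\end{proof}

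\section{The Goldman bracket}

This section fixes conventions and records the form of Poincar\'e duality that
we use.

\subsection{The symplectic form}
A cocycle $c$ is represented in de Rham cohomology by $\dd F$, where
$F:\DD\to\lie$ is any smooth map with
\begin{equation}\label{eq:prim}
F(\gamma q)=\Ad_\gamma F(q)+c(\gamma).
\end{equation}
The Atiyah--Bott--Goldman form is
$\omega(c,c')=\int_S\tr(\dd F\wedge\dd F')$. The Hamiltonian vector $H_f$ of a
function $f$ is defined by $\omega(H_f,\cdot)=\dd f$, and the Goldman bracket
is
$$
\{f,f'\}_S\defeq\omega(H_f,H_{f'})=\dd f(H_{f'}).
$$

\subsection{Poincar\'e duality}
The next proposition says that the cup product is dual to the intersection of
cycles; compare \cite[Sections 2--3]{Gol86} and \cite{CFW}. We include the
standard argument.

\begin{proposition}{\sc[Intersection formula]}\label{pro:dual}
Let $f$ and $f'$ be smooth functions on $\Hn$. Assume that at $\rho$, for
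every cocycle $c$,
$$
\dd f(c)=\sum_i\tr\big(A_i\,c(\gamma_i)\big),\qquad
\dd f'(c)=\sum_j\tr\big(A'_j\,c(\eta_j)\big),
$$
where the sums are finite, $A_i,A'_j\in\lie$ and $\gamma_i,\eta_j\in\Gamma$.
Let $a_i$ be an arc in $\DD$ from $o$ to $\gamma_io$, and $a'_j$ an arc from
$o'$ to $\eta_jo'$. Assume that each $a_i$ is in general position with all
translates of the $a'_j$. Then
$$
\{f,f'\}_S(\rho)=\sum_{i,j}\sum_{h\in\Gamma}
\iota(a_i,ha'_j)\,\tr\big(A_i\Ad_hA'_j\big).
$$
\end{proposition}

This sum is finite, since $\Gamma$ acts properly on $\DD$. For traces of
loops it is Goldman's formula, with the same sign and normalisation as in
\cite{Lab18}.

\begin{proof}
Since $\dd f'$ vanishes on the coboundaries $\gamma\mapsto U-\Ad_\gamma U$, we
have $\sum_j(A'_j-\Ad_{\eta_j}^{-1}A'_j)=0$. This says that the arcs $ha'_j$,
weighted by $\Ad_hA'_j$, form a locally finite cycle in $\DD$ with
coefficients in $\lie$. As $\DD$ is contractible, this cycle has zero
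intersection with every loop. For $q$ outside these arcs we may therefore set
$$
\Phi(q)\defeq\sum_{j,h}\iota(\sigma,ha'_j)\Ad_hA'_j ,
$$
where $\sigma$ is any generic path from $o$ to $q$. Then
$\Phi(\gamma q)=\Ad_\gamma\Phi(q)+\Phi(\gamma o)$. Hence
$c'(\gamma)\defeq\Phi(\gamma o)$ is a cocycle, and it is represented by the
current $\dd\Phi$. On $S$, this current is carried by the images of the arcs
$a'_j$, with weights $A'_j$. For $c$ and $F$ as in \eqref{eq:prim}, we get
$$
\omega(c',c)=\int_S\tr(\dd\Phi\wedge\dd F)
=\sum_j\int_{a'_j}\tr(A'_j\,\dd F)=\dd f'(c).
$$
The last equality holds because $\gamma\mapsto F(\gamma o')-F(o')$ differs
from $c$ by a coboundary. Thus $c'$ represents $H_{f'}$, and
$$
\{f,f'\}_S(\rho)=\dd f(c')=\sum_i\tr\big(A_i\,\Phi(\gamma_io)\big).
$$
It remains to compute $\Phi(\gamma_io)$ with the path $\sigma=a_i$.
\end{proof}

\section{Comparing the two brackets}

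We combine the previous sections to prove Theorem \ref{theo:series}, and then
deduce Theorem \ref{theo:limit}.

\subsection{Proof of Theorem \ref{theo:series}}
Let $I$ and $J$ be the finite sets of points involved in $b$ and $b'$. Write
$M_z=M_z(b)$ and $M'_w=M_w(b')$. For $z\in I$ and $w\in J$, choose arcs $a_z$
from $o$ to $\gamma_zo$ and $a'_w$ from $o'$ to $\gamma_wo'$. After a small
perturbation, each $a_z$ is in general position with all translates of the
$a'_w$. These choices do not depend on $\rho$.

\medskip\noindent{\sc Step 1: }{\em expanding the geometric series.}
By Propositions \ref{pro:diff} and \ref{pro:dual} and Formula \eqref{eq:A},
\begin{equation}\label{eq:big}
\{b,b'\}_S=\sum_{z,w,h}\ \sum_{k,l\geq0}\iota(a_z,ha'_w)\,
\tr\Big(\big(\Ad_{\gamma_z}^{-k}M_z\big)
\big(\Ad_h\Ad_{\gamma_w}^{-l}M'_w\big)\Big).
\end{equation}
Only finitely many triples $(z,w,h)$ have $\iota(a_z,ha'_w)\neq0$, and we
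discard the others. The compact set $K$ is the image of a compact set of
homomorphisms. By \eqref{eq:contract}, the term of index $(z,w,h,k,l)$ is
bounded on $K$ by $C_1\theta^{k+l}$, for some $C_1$ and some $\theta<1$. We
may therefore regroup the terms freely. We group them according to the value of
$$
g\defeq\gamma_z^k\,h\,\gamma_w^{-l}.
$$

\medskip\noindent{\sc Step 2: }{\em the terms with a given $g$ add up to
$\{b,gb'\}_W$.}
Given $g$, the indices $z,w,k,l$ determine $h$. Translate both arcs by
$\gamma_z^k$, and apply $\Ad_{\gamma_z}^k$ to both matrices. The sum of these
terms becomes
\begin{equation}\label{eq:Tg}
T_g\defeq\sum_{z,w}\ \sum_{k,l\geq0}
\iota\big(\gamma_z^ka_z,\;g\gamma_w^la'_w\big)\;t_{z,gw},
\end{equation}
where, using \eqref{eq:equiv},
$$
t_{z,gw}\defeq\tr\big(M_z\Ad_gM'_w\big)=\tr\big(M_z(b)\,M_{gw}(gb')\big).
$$
The rows and columns of this $I\times gJ$ matrix have sum zero, by Proposition
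\ref{pro:mom}(i). Its entries with $z=gw$ vanish, by \eqref{eq:isotropic}.

The arcs $a_z,\gamma_za_z,\gamma_z^2a_z,\ldots$ join up into a ray $r_z$ from
$o$ to the attracting point $z$ of $\gamma_z$. Likewise, the arcs
$g\gamma_w^la'_w$, $l\geq0$, form a ray $r'_{gw}$ from $go'$ to $gw$. When
$z\neq gw$, the intersection numbers in \eqref{eq:Tg} add up over $k$ and $l$
to $\iota(r_z,r'_{gw})$. Lemma \ref{lem:rays} and Formula \eqref{eq:swapmom}
now give
$$
T_g=\sum_{z\neq gw}\iota(r_z,r'_{gw})\,t_{z,gw}
=\sum_{z,w}\epsilon(z,gw)\,t_{z,gw}=\{b,gb'\}_W .
$$
This proves \eqref{eq:series}.

\medskip\noindent{\sc Step 3: }{\em the tail.}
Since $(z,w,h)$ ranges over a finite set, there is a constant $C_2$ such that
$|g|\leq C_2(k+l+1)$ for every term of \eqref{eq:big}. The left hand side of
\eqref{eq:tail} is thus at most a constant times
$$
\sum_{k+l+1\geq L/C_2}\theta^{k+l},
$$
which decays exponentially with $L$. \qed

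\subsection{Proof of Theorem \ref{theo:limit}}
Replacing $S$ by $S_p$, we may assume $p=0$. Let $\rho$ lie in a compact
subset $K$ of $\Hn$. The representations $\rho$ and $\rho|_{\Gamma_m}$ have
the same configuration. Formula \eqref{eq:series} for the surface $S_m$
therefore reads
$$
\{b,b'\}_{S_m}\big(\rho|_{\Gamma_m}\big)-\{b,b'\}_W(\rho)
=\sum_{g\in\Gamma_m\setminus\{1\}}\{b,gb'\}_W(\rho).
$$
Let $L_m$ be the least word length in $\Gamma$ of a non-trivial element of
$\Gamma_m$. By \eqref{eq:tail} for the surface $S$, the right hand side has
absolute value at most $Ce^{-\kappa L_m}$, where $C$ and $\kappa$ depend
neither on $m$ nor on $\rho\in K$. Balls in $\Gamma$ are finite and the groups
$\Gamma_m$ decrease to $\{1\}$, so $L_m$ tends to infinity. \qed

\section{Opers}\label{sec:oper}

This last section uses only Proposition \ref{pro:mom}. We first recall the
definitions that enter Theorem \ref{theo:oper}, following \cite{DS} and
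\cite[Section 10]{Lab18}.

\subsection{The Drinfel'd--Sokolov bracket}
Consider the $\mathsf{SL}_n(\RR)$-connections on a bundle over the circle
$\mathbb T$ with a fixed frame $(\sigma_1,\ldots,\sigma_n)$. The differential
of a function $f$ at a connection $\nabla$ is written
$\dd f(a)=\int_{\mathbb T}\tr(\alpha\,a)$, where $\alpha$ is a distribution
with values in trace free endomorphisms. Two functions form an
{\em acceptable pair of observables} if the corresponding distributions
$\alpha$ and $\alpha'$ have disjoint singular supports. Their bracket is then
$$
\{f,f'\}(\nabla)\defeq\int_{\mathbb T}\tr\big(\alpha\;\dd^\nabla\alpha'\big).
$$
Let $\mathsf N$ be the group of gauge transformations that are upper
triangular and unipotent in the frame. The space of opers is the quotient by
$\mathsf N$ of a level set of its moment map. The {\em Drinfel'd--Sokolov
bracket} is the reduced bracket: one extends two functions of opers to
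$\mathsf N$-invariant functions of connections, and restricts their bracket.

A connection with trivial holonomy defines a configuration in its space of
parallel sections. Namely, $v_z$ is the parallel section through
$\sigma_1(z)$, and $\phi_z$ is the parallel section of the dual bundle through
$\sigma_n^*(z)$. In this way multifractions become functions of opers with
trivial holonomy. It does not matter which letter of $Xx$ carries the vector,
since the substitution $Xx\mapsto xX$ preserves \eqref{eq:swap}.

\subsection{Proof of Theorem \ref{theo:oper}}
Cut $\mathbb T$ away from the points involved in $b$ and $b'$, obtaining the
interval $[0,1]$. Using parallel sections over $[0,1]$, every connection
defines a configuration, whatever its holonomy. This extends $b$ and $b'$ to
functions of connections. The extensions are $\mathsf N$-invariant, because
$\mathsf N$ fixes $\sigma_1$ and $\sigma_n^*$.

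Work in a $\nabla$-parallel frame over $[0,1]$. The parallel transport of
$\nabla+ta$ from $z$ back to $0$ has derivative $U_z=\int_0^za$ at $t=0$. By
Proposition \ref{pro:mom}(iii), $\dd b(a)=\int\tr(\alpha\,a)$, where for $s$
not involved in $b$
$$
\alpha(s)=\sum_{z>s}M_z(b)=\sum_z\epsilon(s,z)\,M_z(b).
$$
The second equality uses $\sum_zM_z(b)=0$, which also shows that $\alpha$
vanishes near the cut. The step function $\alpha$ is trace free by Proposition
\ref{pro:mom}(ii), and is singular only at points involved in $b$. The same
holds for $b'$ and its step function $\alpha'$, so the pair is acceptable.
Finally $\dd^\nabla\alpha'=-\sum_wM_w(b')\,\delta_w$, where $\delta_w$ is the
Dirac mass at $w$. By \eqref{eq:swapmom},
$$
\int_{\mathbb T}\tr\big(\alpha\;\dd^\nabla\alpha'\big)
=-\sum_{z,w}\epsilon(w,z)\tr\big(M_z(b)M_w(b')\big)=\{b,b'\}_W ,
$$
as claimed. \qed

\begin{thebibliography}{99}

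\bibitem{AB}
Michael F. Atiyah and Raoul Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{Bri}
Martin Bridgeman, \emph{The Poisson bracket of length functions in the Hitchin
component}, arXiv:1502.05975.

\bibitem{BL}
Martin Bridgeman and Fran\c{c}ois Labourie, \emph{Ghost polygons, Poisson
bracket and convexity}, arXiv:2307.04380.

\bibitem{CFW}
Fernando Camacho-Cadena, James Farre and Anna Wienhard, \emph{Invariant
multi-functions and Hamiltonian flows for surface group representations},
arXiv:2410.05154.

\bibitem{DS}
Vladimir G. Drinfel'd and Vladimir V. Sokolov, \emph{Equations of
Korteweg--de Vries type, and simple Lie algebras}, Dokl. Akad. Nauk SSSR
\textbf{258} (1981), 11--16.

\bibitem{FR}
Vladimir V. Fock and Alexei A. Rosly, \emph{Poisson structure on moduli of
flat connections on Riemann surfaces and the $r$-matrix}, Amer. Math. Soc.
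Transl. Ser. 2 \textbf{191} (1999), 67--86.

\bibitem{Gol84}
William M. Goldman, \emph{The symplectic nature of fundamental groups of
surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Gol86}
William M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian
flows of surface group representations}, Invent. Math. \textbf{85} (1986),
263--302.

\bibitem{Hit}
Nigel J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology
\textbf{31} (1992), 449--473.

\bibitem{Lab06}
Fran\c{c}ois Labourie, \emph{Anosov flows, surface groups and curves in
projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Lab18}
Fran\c{c}ois Labourie, \emph{Goldman algebra, opers and the swapping algebra},
Geom. Topol. \textbf{22} (2018), 1267--1348; arXiv:1212.5015.

\bibitem{Nie}
Xin Nie, \emph{The quasi-Poisson Goldman formula}, arXiv:1301.5231.

\bibitem{Sun}
Zhe Sun, \emph{Rank $n$ swapping algebra for $\operatorname{PGL}_n$
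Fock--Goncharov $\mathcal X$ moduli space}, arXiv:1503.00918.

\end{thebibliography}

\end{document}
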